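\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Ac}{A_{\mathrm{circ}}}
\newcommand{\Af}{A_{\mathrm{form}}}
\newcommand{\tv}{\operatorname{tv}}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\eps}{\varepsilon}

\title{Reliable computation with power-constrained Gaussian gates:\\
circuits reach the Shannon limit, formulas do not}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how reliably Boolean functions can be computed by gates of fan-in $k$ whose outputs have average power $P$ and suffer standard Gaussian noise. Polyanskiy and Wu bounded the error probability in this model from below. We determine the optimal error for large fan-in, both for circuits and for formulas. When $kP\to c$, circuits attain the capacity bound, and their error vanishes exactly when $c\ge2\ln2$. Formulas are no better than guessing for $c\le1$, and beyond this threshold their error is given by a scalar fixed point equation. For fixed $k\ge3$ and $P\to0$, the advantage over guessing has order $P$ for circuits and $P/\ln(1/P)$ for formulas. Hence fan-out strictly improves the tolerance to noise in this model.
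\end{abstract}

\section{Introduction}

The theory of reliable computation, initiated by von Neumann~\cite{vN56}, asks how well a function can be evaluated when every gate is noisy. In the classical model a gate has $k$ Boolean inputs and its output is flipped with a fixed probability. For formulas, where each output is used once, the largest tolerable noise is known for odd $k$~\cite{HW91,ES03} and for $k=2$~\cite{EP98,Ung08}. For circuits, where an output may be read by many gates, the published upper bounds on the tolerable noise are weaker~\cite{Fed89,ES99}. Whether fan-out actually helps is a long-standing question, and the answer has been conjectured to be negative in a related model~\cite{SWH20}.

In physical devices the noise level is tied to the energy that a gate spends. Polyanskiy and Wu~\cite[Section~5.3]{PW16} extended von Neumann's model accordingly. Their gates emit real signals of average power at most $P$, and standard Gaussian noise is added to every output. They proved that the error probability is bounded away from zero, by iterating a nonlinear contraction inequality for the total variation distance. The method was recently extended to $q$-ary functions in~\cite{LLMS26}. They also showed that, at fixed fan-in, there is no threshold in $P$, since information can travel in rare pulses of large amplitude. Their bound is the same for circuits and formulas. As far as we know, it has remained open whether it is tight, what the optimal reliability is, and whether it depends on fan-out.

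We answer these questions. We measure reliability by the advantage $1-2\Pr[\text{error}]$ that can be guaranteed for all Boolean functions. The final decision is taken either from $k$ wires or, as in~\cite{PW16}, from a single wire. The paper makes four contributions.
\begin{enumerate}
\item We compute the optimal advantage of formulas when $k\to\infty$ and $kP\to c$. It is positive exactly when $c>1$. We also find its exact asymptotics for fixed $k$ and $P\to0$ (Theorem~\ref{thm:form}).
\item We compute the optimal advantage of circuits in the same large fan-in limit. It is the value allowed by the capacity of the last $k$ wires, so the noise of all earlier gates costs nothing (Theorem~\ref{thm:circ}(a)).
\item We determine the optimal advantage of circuits up to absolute constants for all $k\ge3$ and all $P>0$ (Theorem~\ref{thm:circ}(b)).
\item We deduce that circuits are strictly more reliable than formulas in both regimes. For small $P$, the bound of~\cite{PW16} is too large by a factor of order $\sqrt k$ for circuits and by an unbounded factor for formulas (Section~\ref{sec:appl}).
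\end{enumerate}

Fan-out is used in two ways. The noise on one idle wire, read by all gates, tells each gate when to spend its power. In addition, the gates that address the final decision can read each other's noisy outputs, which gives them perfect feedback. Both effects rely on the power being constrained on average. The question for Boolean gates with bit flips is not settled here.

\section{Preliminaries}

Logarithms are natural. We write $N$ for a standard normal variable, $\varphi$ for its density, and $Q(z)=\Pr[N>z]$. Recall that $Q(z)\le e^{-z^2/2}$ for $z\ge0$. The notation $a\asymp b$ means that $a/b$ lies between two positive absolute constants. We put
\[
G(s)=1-2Q(\sqrt s),\qquad J(a)=\tfrac12\big[(1+a)\ln(1+a)+(1-a)\ln(1-a)\big].
\]
The map $z\mapsto G(z^2)$ is concave on $[0,\infty)$, and $G(s)\asymp\min\{1,\sqrt s\}$. The function $J$ is even and convex on $[-1,1]$, with $J(a)\ge a^2/2$ and $J(1)=\ln2$.

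\subsection{Circuits of noisy gates}

\begin{defi}[Circuit, cf.~\cite{PW16}]
A \emph{circuit} of fan-in $k$ is a finite directed acyclic graph in which every node has at most $k$ predecessors. It has one node without predecessors for each variable $x_i\in\{0,1\}$, and one \emph{decoder} without successors. All other nodes are \emph{gates}.
\begin{itemize}
\item The \emph{wire} of a variable carries $x_i$. The \emph{view} $Y_v$ of a node $v$ is the tuple of the wires of its predecessors.
\item A gate $v$ computes a real \emph{signal} $S_v$ from $Y_v$. Its wire carries $O_v=S_v+Z_v$, where the $Z_v$ are independent standard normal variables.
\item The decoder computes an output in $\{-1,1\}$ from its view.
\end{itemize}
The circuit has \emph{power} $P$ if $\E_x[S_v^2]\le P$ for every gate $v$ and every input $x$. It is a \emph{formula} if every gate has at most one successor.
\end{defi}

Nodes may apply any Borel function, and may use private randomness. Randomness only strengthens our upper bounds, and the circuits of Section~\ref{sec:circ} do not use it. Variables may be read many times, also in formulas.

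\begin{defi}[Advantage]
The \emph{advantage} of a circuit for $f\colon\{0,1\}^n\to\{-1,1\}$ is $\min_x\E_x[f(x)\cdot\text{output}]$. We denote by $\Ac(k,P)$ the infimum, over all $n$ and $f$, of the supremum of the advantage over circuits of fan-in $k$ and power $P$. The quantity $\Af(k,P)$ is defined likewise for formulas. We write $\Ac^1$ and $\Af^1$ when the decoder is restricted to one predecessor.
\end{defi}

\subsection{Distance between two runs}

All upper bounds compare two runs of the same circuit. Let $f$ be the parity of $n>k^d$ variables. At most $k^d$ variables are within distance $d$ of the decoder, so we can fix a \emph{distinguished} variable that is further away. Let $x^+$ and $x^-$ differ only in this variable, with $f(x^\pm)=\pm1$. We run the circuit on $x^\sigma$ for a uniform sign $\sigma$.

The \emph{height} of a node is its distance from the distinguished variable, possibly $\infty$. Since $d$ is arbitrary, we may assume that the decoder has any height we need. The wires of the other variables are constant, and we drop them from all views.

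For an observation $Y$ we put
\[
m_Y=\E[\sigma\mid Y],\qquad \tv(Y)=\E|m_Y|,\qquad q(Y)=\E[m_Y^2].
\]
Thus $\tv(Y)$ is the total variation distance between the two conditional laws of $Y$. The advantage is at most $\tv(Y)$ when $Y$ is the view of the decoder. We use the following standard facts.
\begin{itemize}
\item The mutual information is $I(\sigma;Y)=\E J(m_Y)$. Hence $J(\tv(Y))\le I(\sigma;Y)$ and $q(Y)\le2I(\sigma;Y)$.
\item The Hellinger metric $H$, given by $H^2=\int(\sqrt p-\sqrt{p'})^2$, dominates total variation, and $H^2$ is subadditive over products. The squared Hellinger distance between the conditional laws of $Y$ is at least $q(Y)$. Normal laws with identity covariance and means $\mu,\mu'$ satisfy $H\le\|\mu-\mu'\|/2$.
\item We have $1-q(Y)=\min_{|g|\le1}\E(\sigma-g(Y))^2$. So if each conditional law is moved by at most $\delta$ in total variation, then $q$ changes by at most $4\delta$, and $\tv$ by at most $2\delta$.
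\end{itemize}

\subsection{Properties of Gaussian wires}

The first lemma is the capacity bound for the Gaussian channel with feedback.

\begin{lem}\label{lem:cap}
If $Y$ consists of the wires of at most $r$ gates, then $I(\sigma;Y)\le rP/2$ and $q(Y)\le rP$.
\end{lem}
\begin{proof}
List the wires $O_1,O_2,\dots$ in topological order. Then $Z_i$ is independent of $(\sigma,O_{<i},S_i)$. With $h$ denoting differential entropy,
$I(\sigma;O_i\mid O_{<i})\le h(O_i)-h(Z_i)\le\frac12\ln(1+P)\le P/2$.
Now sum over $i$.
\end{proof}

The second lemma bounds the distance gained from one wire by the power of its gate and by what that gate knows.

\begin{lem}\label{lem:wire}
Let $S$ be conditionally independent of $\sigma$ given $(U,V)$. Let $O=S+Z$, where $Z$ is standard normal and independent of $(\sigma,U,V,S)$. Then
\[
\E|m_{U,O}-m_U|\le\sqrt{q(U,V)\,\E[S^2]}.
\]
In particular, if $U$ is trivial then $\tv(O)\le\sqrt{q(V)\,\E[S^2]}$.
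\end{lem}
\begin{proof}
The left-hand side equals $\E\int\big|\E[(\sigma-m_U)\varphi(y-S)\mid U]\big|\,dy$. Inside the conditional expectation we may replace $\sigma$ by $m_{U,V}$. We may also replace $\varphi(y-S)$ by $\varphi(y-S)-\varphi(y)$, because $\E[\sigma-m_U\mid U]=0$. Since $\int|\varphi(y-s)-\varphi(y)|\,dy\le|s|\int|\varphi'|\le|s|$, we obtain the bound $\E[|m_{U,V}-m_U|\,|S|]$. Conclude by the Cauchy--Schwarz inequality and $\E(m_{U,V}-m_U)^2\le q(U,V)$.
\end{proof}

The observation $Y=\sqrt\gamma\,\sigma+N$ has $\tv(Y)=G(\gamma)$ and $q(Y)=\psi(\gamma)$, where
\[
\psi(\gamma)=\E\tanh^2(\gamma+\sqrt\gamma N)=\E\tanh(\gamma+\sqrt\gamma N).
\]
This function is familiar from belief propagation, see e.g.~\cite{DAM17}. We recall the properties that we need.

\begin{lem}\label{lem:psi}
The function $\psi$ is increasing and strictly concave, with $\psi(0)=0$, $\psi'(0)=1$ and $\psi<1$.
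\end{lem}
\begin{proof}
The density of $\Lambda=\gamma+\sqrt\gamma N$ is $e^\lambda$ times an even function of $\lambda$. Hence $\E[w(\Lambda)\tanh\Lambda]=\E[w(\Lambda)\tanh^2\Lambda]$ for every bounded even $w$. By It\^o's formula,
\[
\psi'(\gamma)=\E[\sech^2\Lambda\,(1-\tanh\Lambda)]=\E[\sech^4\Lambda].
\]
This is positive and equals $1$ at $\gamma=0$. It is strictly decreasing, because $|\Lambda|=\sqrt\gamma\,|\sqrt\gamma+N|$ is strictly stochastically increasing in $\gamma$.
\end{proof}

For $c>0$ let $\gamma(c)$ be the largest solution of $\gamma=c\,\psi(\gamma)$. By Lemma~\ref{lem:psi}, $\gamma(c)$ is positive iff $c>1$, and $c\psi(\gamma)>\gamma$ on $(0,\gamma(c))$. Moreover $\gamma(c)<c$, and the iterates $\gamma_0=c$, $\gamma_{d+1}=c\psi(\gamma_d)$ decrease to $\gamma(c)$.

\section{Formulas}\label{sec:form}

In a formula the wires of a view are independent given the input. We first use this to bound the distance between two runs. Then we show that the bounds are attained, and finally we read off the optimal advantage. Throughout the section $L=\ln(1/P)$.

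\subsection{Bounds on the distance in formulas}

Fix $\eps\in(0,1)$ and put $\tau=\sqrt{2(1-\eps)L}$ and $\beta=\eps^2/20$. The next lemma says that a signal of amplitude at most $\tau$ acts essentially through its mean.

\begin{lem}\label{lem:gauss}
Let $P$ be small enough, depending only on $\eps$. If $|S|\le\tau$ and $\E[S^2]\le2P$, then the laws of $S+N$ and $\E[S]+N$, with $N$ independent of $S$, satisfy $H^2\le P^{1+\beta}$.
\end{lem}
\begin{proof}
Let $S'=S-\E[S]$, so that $|S'|\le\tau+1$ and $\E[S'^2]\le2P$. After a translation, the two densities are $\varphi+\Delta$ and $\varphi$, where by Taylor's formula
\[
\Delta(y)=\E\Big[S'^2\int_0^1(1-v)\,\varphi''(y-vS')\,dv\Big].
\]
Since $\sup|\varphi''|\le1$ and $\int|\varphi''|\le1$, we have $|\Delta|\le P$ and $\int|\Delta|\le P$. The integrand of $H^2$ is at most $\min\{|\Delta|,\Delta^2/\varphi\}$. Put $y_0=\sqrt{(2-\eps)L}$ and $z_0=y_0-\tau-1$. Then $z_0\ge\eps\sqrt{L/8}-1$, which exceeds $1$ for small $P$. We get
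\begin{align*}
\int_{|y|\le y_0}\frac{\Delta^2}{\varphi}&\le\frac{P^2}{\varphi(y_0)}=\sqrt{2\pi}\,P^{1+\eps/2},\\
\int_{|y|>y_0}|\Delta|&\le P\int_{|z|>z_0}|\varphi''|=2Pz_0\varphi(z_0)\le P^{1+\eps^2/16-o(1)}.
\end{align*}
Both terms are $o(P^{1+\beta})$.
\end{proof}

It follows that a view is nearly Gaussian, except when one of its wires carries a large pulse.

\begin{prop}\label{prop:view}
Let $P$ be small enough, depending only on $\eps$. Let $v$ be a node of height at least $2$ in a formula, and assume $q(Y_u)\le q^*$ for every gate $u$ that precedes $v$. Then the laws of $Y_v$ given $\sigma=\pm1$ have the form $(1-t_\pm)\pi_\pm+t_\pm\nu_\pm$ for probability measures $\pi_\pm,\nu_\pm$, and there are vectors $\mu_\pm$, such that
\begin{enumerate}
\item[(a)] $t_\pm\le kP/\tau^2$;
\item[(b)] $H^2(\pi_\pm,\mathcal N(\mu_\pm,I))\le kP^{1+\beta}$;
\item[(c)] $\frac14\|\mu_+-\mu_-\|^2\le kP(\sqrt{q^*}+P)^2$.
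\end{enumerate}
\end{prop}
\begin{proof}
Let $\pi_\pm$ be the law of $Y_v$ given $\sigma=\pm1$ and given that $|S_u|\le\tau$ for all predecessors $u$. Let $\mu_\pm$ be its mean. By Markov's inequality, each of these conditions fails with probability at most $P/\tau^2\le P/2$. This gives~(a).

After conditioning, the signals are still independent and have second moments at most $2P$. So Lemma~\ref{lem:gauss} and subadditivity give~(b).

For~(c), put $\tilde S_u=S_u\mathbf 1_{|S_u|\le\tau}$. The $u$-coordinate of $\mu_\pm$ differs from $\E[\tilde S_u\mid\sigma=\pm1]$ by at most $\sqrt P\cdot P$. Half the difference of the latter two expectations is $\E[\sigma\tilde S_u]=\E[m_{Y_u}\tilde S_u]$, whose absolute value is at most $\sqrt{q^*P}$. Now sum the squares over $u$.
\end{proof}

For large fan-in the pulses are negligible and the Gaussian part decides.

\begin{prop}\label{prop:form-up-large}
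If $k\to\infty$ and $kP\to c\in(0,\infty)$, then $\limsup\Af(k,P)\le G(\gamma(c))$.
\end{prop}
\begin{proof}
Take $\eps=1/2$. Let $q_d$ be the supremum of $q(Y_v)$ over all formulas, all pairs of runs, and all nodes $v$ of height at least $d+1$. Put $\delta=kP/\tau^2+\sqrt{kP^{1+\beta}}$, which tends to $0$.

Consider a node $v$ of height at least $d+2$. By Proposition~\ref{prop:view}, the conditional laws of $Y_v$ are within total variation $\delta$ of $\mathcal N(\mu_\pm,I)$. This Gaussian pair is equivalent to the observation $\sqrt\gamma\,\sigma+N$ with $\gamma=\frac14\|\mu_+-\mu_-\|^2$. Therefore
\[
q_{d+1}\le\psi\big(kP(\sqrt{q_d}+P)^2\big)+4\delta,\qquad
\tv(Y_v)\le G\big(kP(\sqrt{q_d}+P)^2\big)+2\delta.
\]
Since $q_0\le1$, the first inequality gives $\limsup c\,q_d\le\gamma_d$ by induction on $d$. Applied to the decoder, the second gives $\limsup\Af\le G(\gamma_d)$ for every $d$. Let $d\to\infty$.
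\end{proof}

For fixed fan-in the roles are reversed.

\begin{prop}\label{prop:form-up-fixed}
For fixed $k\ge2$ and $P\to0$,
\[
\Af^1(k,P)\le(1+o(1))\frac{kP}{2L},\qquad \Af(k,P)\le(1+o(1))\frac{k^2P}{2L}.
\]
\end{prop}
\begin{proof}
Let $v$ be a gate of height at least $3$. By Lemma~\ref{lem:cap}, Proposition~\ref{prop:view} applies with $q^*=kP$. Its parts (b) and (c) yield $H^2(\pi_+,\pi_-)=O(P^{1+\beta})$.

Suppose that we feed the gate $v$ with a view drawn from $\pi_\sigma$. Its signal then has second moment at most $2P$, because $1-t_\pm\ge1/2$. By Lemma~\ref{lem:wire}, the two resulting laws of its wire are at total variation distance $O(P^{1+\beta/2})$.

With $t=\max\{t_+,t_-\}$, each true conditional law of $Y_v$ is a mixture that gives weight $1-t$ to the respective $\pi_\pm$. Hence
\[
\tv(O_v)\le t+O(P^{1+\beta/2})\le(1+o(1))\frac{kP}{2(1-\eps)L}.
\]
As $\eps$ is arbitrary, the first bound follows. The second follows since total variation is subadditive over the at most $k$ independent wires of the decoder.
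\end{proof}

\subsection{Tightness of the bounds}

Our constructions start from rare pulses, a device that we borrow from the relay schemes of~\cite{PW16}. Fix a function $f$ and a noiseless formula $\Phi$ for it. The leaves of $\Phi$ are literals, its inner nodes are binary operations, and it has $|\Phi|$ nodes.

\begin{defi}[Source]
A \emph{$(t,\rho)$-source} is a node on top of a tree of gates of power $P$, which computes from its view a value $D\in\{-1,0,1\}$ such that $\Pr_x[D\ne0]\le t$ and $\E_x[f(x)D]\ge\rho t$ for all $x$.
\end{defi}

A source becomes a gate of power $P$ by emitting $aD$ with $a=\sqrt{P/t}$. Erasing $D$ at random turns a $(t,\rho)$-source into a $(t',\rho)$-source for any $t'<t$. To \emph{quantize a wire $O$ at $h$} means to form $\sgn(O)\mathbf 1_{|O|>h}$.

\begin{lem}\label{lem:seed}
For all $f$, $P$ and $\rho<1$, there is a $(t,\rho)$-source of fan-in $2$ for every sufficiently small $t$.
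\end{lem}
\begin{proof}
Let $\Phi$ have $\ell$ leaves. Take a small $w>0$ and put $a=\sqrt{P/w}$. A leaf computes its literal with probability $w$, and $0$ otherwise. An inner node quantizes its two wires at $a/2$. It applies its operation if both results are non-zero, and computes $0$ otherwise. Each node below the root emits $a$ times its value.

A wire is misread with probability at most $\kappa=2Q(a/2)$, and $\kappa=o(w^\ell)$ as $w\to0$. By induction, an inner node is non-zero with probability at most $(w+\kappa)^2\le w$, so the power constraint holds. If no wire is misread, the root computes $f(x)$ when all leaves fire, and $0$ otherwise. Thus $\Pr_x[D\neq0]\le w^\ell+|\Phi|\kappa$ and $\E_x[f(x)D]\ge w^\ell-2|\Phi|\kappa$. Choose $w$ small, then erase at random.
\end{proof}

The rate $t$ in Lemma~\ref{lem:seed} depends on $f$. We remove this dependence by merging sources.

\begin{lem}\label{lem:merge}
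Take $r\le k$ independent copies of a $(t,\rho)$-source emitting with amplitude $a=\sqrt{P/t}$. Let $0<h<a$ and assume $t'=t+2Q(h)<1$. Quantize the $r$ wires at $h$, and let $D$ be the sign of the sum, with $\sgn0=0$. Then
\[
\Pr\nolimits_x[D\ne0]\le rt',\qquad \E_x[f(x)D]\ge r\rho t\,\big(1-2Q(a-h)\big)(1-t')^{r-1}.
\]
\end{lem}
\begin{proof}
Each quantized wire $D_i$ is non-zero with probability at most $t'$. By the symmetry of the noise, $\E_x[f(x)D_i]\ge\rho t(1-2Q(a-h))\ge0$. Given the set of non-zero $D_i$, their signs are independent, identically distributed and biased towards $f(x)$. So $f(x)D$ has non-negative conditional mean. Keeping only the sets of size one gives the claim.
\end{proof}

\begin{prop}\label{prop:form-low-fixed}
Both bounds of Proposition~\ref{prop:form-up-fixed} are attained asymptotically.
\end{prop}
\begin{proof}
Fix $\eps\in(0,1)$. For $j\ge0$ put
\[
t_j=2^{-j}(1-\eps)^3\frac{P}{2L},\qquad a_j=\sqrt{P/t_j},\qquad h_j=(1-\eps)a_j,\qquad t_j'=t_j+2Q(h_j).
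\]
Then $Q(h_j)\le P^{2^j/(1-\eps)}$ and $Q(\eps a_j)\le P^{\eps^22^j}$, so that
\begin{equation}\label{eq:sum}
\sum_{j\ge0}\Big(\frac{Q(h_j)}{t_j}+Q(\eps a_j)+t_j\Big)\to0\qquad(P\to0).
\end{equation}
Lemma~\ref{lem:merge} with $r=2$, followed by random erasure, turns a $(t_j,\rho)$-source into a $(t_{j-1},\rho\lambda_j)$-source, where
\[
\lambda_j=\frac{t_j}{t_j'}\big(1-2Q(\eps a_j)\big)(1-t_j').
\]
By~\eqref{eq:sum}, $\prod_j\lambda_j\to1$. Starting from Lemma~\ref{lem:seed} at a large enough $j$, we obtain a $(t_0,1-o(1))$-source, with the error term independent of $f$. One more merge, with $r=k$, gives a $(kt_0,1-o(1))$-source. Its amplitude $a=\sqrt{P/(kt_0)}$ tends to infinity.

The sign of its wire has advantage $(1-o(1))kt_0$. A decoder with $k$ predecessors applies Lemma~\ref{lem:merge} with $r=k$ and $h=a/2$, and tosses a coin when $D=0$. It has advantage $(1-o(1))k^2t_0$. Finally let $\eps\to0$.
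\end{proof}

\begin{prop}\label{prop:form-low-large}
If $k\to\infty$ and $kP\to c\in(0,\infty)$, then $\liminf\Af(k,P)\ge G(\gamma(c))$.
\end{prop}
\begin{proof}
We may assume $c>1$. Call $b(x)=\sqrt k\,\E_x[f(x)S]$ the \emph{level} of a gate with signal $S$. A node that reads $k$ independent copies of this gate can compute
\[
V=k^{-1/2}\sum_iO_i=f(x)b(x)+N+\xi,
\]
where $\xi$ is centred, independent of $N$, and $\E[\xi^2]\le P$. Say that $\gamma>0$ is \emph{attainable} if, for every $\delta>0$ and all large $k$, every $f$ admits a tree of gates of power $P$ whose root satisfies $|b(x)-\sqrt\gamma|\le\delta$ for all $x$.

\emph{The value $\gamma'=(c-1)/2$ is attainable.} For any $\rho<1$, Lemma~\ref{lem:seed} gives a gate whose levels lie in $[\rho b,b]$ for some $0<b\le\sqrt{\gamma'}$. A gate emitting $\theta V$ multiplies all levels by $\sqrt k\,\theta$. It has power $P$ whenever $\theta^2\le P/(1+P+\gamma')$. Since $kP/(1+P+\gamma')\to2c/(c+1)>1$, finitely many such gates bring $b$ exactly to $\sqrt{\gamma'}$.

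\emph{If $\gamma$ is attainable and $0<\gamma'<c\psi(\gamma)$, then $\gamma'$ is attainable.} Emit $\theta\tanh(\sqrt\gamma\,V)$ with $\theta=\sqrt{\gamma'/k}\big/\psi(\gamma)$. The functions $\tanh$ and $\tanh^2$ are Lipschitz. So both $\E_x[f(x)\tanh(\sqrt\gamma V)]$ and $\E_x[\tanh^2(\sqrt\gamma V)]$ are $\psi(\gamma)+O(\delta+\sqrt P)$, uniformly in $f$ and $x$. The new level is $\sqrt{\gamma'}+O(\delta+\sqrt P)$. The power is $(1+O(\delta+\sqrt P))\,\gamma'/(k\psi(\gamma))$, which is below $P$ for small $\delta$ and large $k$.

As $c\psi(\gamma)>\gamma$ on $(0,\gamma(c))$ and $\psi$ is continuous, the supremum of the attainable values is at least $\gamma(c)$. For an attainable $\gamma$, the decoder $\sgn V$ has advantage $G(\gamma)-O(\delta+\sqrt P)$.
\end{proof}

\subsection{Reliability of formulas}

\begin{thm}\label{thm:form}
\begin{enumerate}
\item[(a)] If $k\to\infty$ and $kP\to c\in(0,\infty)$, then $\Af(k,P)\to G(\gamma(c))$. The limit is positive iff $c>1$.
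\item[(b)] For fixed $k\ge2$ and $P\to0$,
\[
\Af^1(k,P)\sim\frac{kP}{2\ln(1/P)},\qquad\Af(k,P)\sim\frac{k^2P}{2\ln(1/P)}.
\]
\end{enumerate}
\end{thm}
\begin{proof}
Part (a) combines Propositions~\ref{prop:form-up-large} and~\ref{prop:form-low-large}. Part (b) combines Propositions~\ref{prop:form-up-fixed} and~\ref{prop:form-low-fixed}.
\end{proof}

The threshold $c=1$ is the point at which linear gates start to amplify, as in the Kesten--Stigum bound~\cite{KS66}. It is consistent with the absence of a threshold at fixed $k$, because the advantage carried by pulses vanishes in the limit of part~(a). The logarithm in part~(b) is the price of recognizing a pulse. A pulse must stand out from the noise values that occur with probability about $P$, and this takes energy $2\ln(1/P)$.

\section{Circuits}\label{sec:circ}

With fan-out, a gate can be told in advance when a pulse will arrive, and Proposition~\ref{prop:view} fails. We give the bounds that survive and show that they are tight.

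\subsection{Bounds on the distance in circuits}

\begin{prop}\label{prop:circ-up}
For all $k\geq2$ and $P>0$,
\begin{enumerate}
\item[(a)] $J(\Ac(k,P))\le kP/2$, and in particular $\Ac(k,P)\le\sqrt{kP}$;
\item[(b)] $\Ac(k,P)\le\sqrt2\,k^{3/2}P$;
\item[(c)] $\Ac^1(k,P)\le\min\{\sqrt P,\sqrt k\,P\}$.
\end{enumerate}
\end{prop}
\begin{proof}
Let the decoder have height at least $3$. Part (a) is Lemma~\ref{lem:cap} applied to its view $Y$.

For (b), list the wires $O_1,O_2,\dots$ of $Y$ in topological order. Apply Lemma~\ref{lem:wire} with $U=O_{<i}$ and with $V$ the view of the $i$-th gate. The pair $(U,V)$ consists of at most $2k$ wires of gates, so $q(U,V)\le2kP$ by Lemma~\ref{lem:cap}. Hence
\[
\tv(Y)\le\sum_i\E|m_{O_{\le i}}-m_{O_{<i}}|\le k\sqrt{2kP\cdot P}.
\]
For (c), apply Lemma~\ref{lem:wire} with $U$ trivial and $q(V)\le\min\{1,kP\}$.
\end{proof}

\subsection{Tightness of the bounds}

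All our circuits contain a \emph{clock}, which is a gate with no predecessors and signal $0$. Its wire $R$ is a standard normal variable. As $R$ has no atoms, it can encode any finite random choice, and all gates that read $R$ see the same choice. The key fact is that $f(x)$ is cheaply available to a gate that needs it only rarely. Put
\[
\eta(s)=2\sum_{d\ge0}Q\big(\sqrt{2^ds}\big).
\]
This function decreases to $0$, and $\eta(9)\le2\sum_{d\geq0}e^{-9\cdot2^d/2}<1/20$.

\begin{lem}[Evaluation on demand]\label{lem:demand}
Let $E$ be an event determined by $R$, of probability $p>0$, and let $r\ge1$. For every $f$ there is a network of gates of fan-in $3$ and power $P$ with the following property. From $R$ and $r$ of its wires one can compute a sign $\hat f$ such that
\[
\Pr\nolimits_x[\hat f\ne f(x)\mid R]\le\eta(rP/p)\quad\text{on $E$, for all $x$.}
\]
\end{lem}
\begin{proof}
Let $E'$ be an event determined by $R$, of probability $p'>0$. Say that a gate \emph{serves $E'$ with error $\delta$} if
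\begin{itemize}
\item its signal is $\pm\sqrt{P/p'}$ on $E'$ and $0$ elsewhere, and
\item on $E'$ and given $R$, the sign of its signal differs from $f(x)$ with probability at most $\delta$.
\end{itemize}
Such a gate has power $P$. There are two ways to obtain one.

First, replace every node of $\Phi$ by a gate that also reads $R$. On $E'$ it evaluates its literal, or applies its operation to the signs of its two wires, and emits the result with amplitude $\sqrt{P/p'}$. Elsewhere it emits $0$. The root serves $E'$ with error $|\Phi|\,Q(\sqrt{P/p'})$.

Second, split $E'$ into two halves of equal probability, and suppose that each half is served with error $\delta$. A gate reads $R$ and the two serving gates. On $E'$ it repeats the sign of the wire that serves the current half. This gate serves $E'$ with error $\delta+Q(\sqrt{2P/p'})$.

Now split $E$ into $r$ parts of probability $p/r$, and put $s=rP/p$. Serve each part by the second construction, iterated $j$ times, with the first construction at the bottom. Let $\hat f$ be the sign of the wire that serves the current part. Its error is at most
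\[
\sum_{d=0}^jQ(\sqrt{2^ds})+|\Phi|\,Q(\sqrt{2^js}),
\]
which is below $\eta(s)$ for large $j$.
\end{proof}

In this network the clock activates a single path. A gate at depth $d$ lies on it with probability proportional to $2^{-d}$, and can afford proportionally more power. The errors along the path are therefore summable, whatever the size of $\Phi$.

\begin{prop}\label{prop:circ-low}
There is an absolute constant $c_0>0$ such that for all $k\ge3$ and $P>0$,
\[
\Ac(k,P)\ge c_0\min\{1,\sqrt{kP},k^{3/2}P\},\qquad\Ac^1(k,P)\ge c_0\min\{1,\sqrt P,\sqrt k\,P\}.
\]
\end{prop}
\begin{proof}
Put $K=k-1$ and $p=\min\{1,KP/9\}$. For an event of $R$ with probability $p'\le p$, a \emph{sender} reads $R$ and the $K$ wires given by Lemma~\ref{lem:demand} for that event. It emits $\sqrt{P/p'}\,\hat f$ on the event, and $0$ elsewhere. It has power $P$, and on the event its sign is wrong with probability at most $\eta(9)<1/20$.

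The sign of the wire of one sender with $p'=p$ has advantage at least $0.9\,p\,G(P/p)$. This equals $0.9\,G(P)$ if $p=1$, and $0.1\,KP\,G(9/K)\asymp\sqrt k\,P$ otherwise. The second bound follows.

For the first bound, the decoder reads $R$ and $K$ senders. We distinguish two cases.

\emph{Case $Kp<1$.} Give the senders disjoint events of probability $p=KP/9$. The decoder outputs the sign of the wire of the active sender, or of the first wire if no sender is active. The advantage is at least $0.9\,Kp\,G(9/K)\asymp k^{3/2}P$.

\emph{Case $Kp\ge1$.} The clock activates a uniformly random set of $\ell=\lfloor Kp\rfloor$ senders, so that $p'=\ell/K\le p$. The decoder outputs the sign of the sum of the active wires. This sum divided by $\sqrt\ell$ equals $N+f(x)\sqrt{KP}\,\xi$. Here $\xi\in[-1,1]$ is the average of the $\ell$ values $f(x)\hat f$, and it is independent of $N$. Since $\E[\xi]\ge0.9$, Markov's inequality gives $\Pr[\xi<1/2]\le0.2$. By the concavity of $z\mapsto G(z^2)$, the advantage is at least
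\[
0.8\cdot\tfrac12G(KP)-0.2\,G(KP)\asymp\min\{1,\sqrt{kP}\}.\qedhere
\]
\end{proof}

To reach the exact constant we let the senders run a feedback code. It is known that feedback allows even a single bit to be sent at Shannon's minimum energy per bit~\cite{PPV11,KPV17}. We need a version with bounded signals, a finite horizon and a prescribed error. We derive it from F\"ollmer's drift~\cite{Fol85}.

\begin{lem}\label{lem:code}
Let $\alpha\in(0,1)$ and $\eps>0$. There are an integer $T$ and bounded Borel functions $b_j^\pm\colon\mathbb R^j\to\mathbb R$, for $0\le j<T$, with the following property. For $\sigma=\pm1$, define $W_j=b_j^\sigma(W_{<j})+Z_j$ with independent standard normal $Z_j$. Then the energies $e_j=\E[b_j^\sigma(W_{<j})^2]$ do not depend on $\sigma$, and
\[
\sum_je_j\le2J(\alpha)+\eps,\qquad\E\Big[\sigma\sgn\sum_jW_j\Big]\ge\alpha-\eps.
\]
\end{lem}
\begin{proof}
Choose $g(y)=\alpha\tanh(\lambda y)$ with $\lambda$ so large that $\E|g(N)|>\alpha-\eps$. For $t\in[0,1]$ put
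\[
u(t,y)=\E\,g(y+\sqrt{1-t}\,N),\qquad b^\sigma(t,y)=\partial_y\ln\big(1+\sigma u(t,y)\big).
\]
We have $|u|\le\alpha<1$, and all derivatives of $g$ are bounded. So $b^\sigma$ is bounded and Lipschitz in $(t,y)$. Since $u$ is odd in $y$, we have $u(0,0)=0$ and $b^-(t,y)=-b^+(t,-y)$.

Let $B$ be a Brownian motion. By It\^o's formula, $1+\sigma u(t,B_t)$ is the stochastic exponential of $\int_0^tb^\sigma(s,B_s)\,dB_s$. By Girsanov's theorem, the solution of $dX_t=b^\sigma(t,X_t)\,dt+dB_t$ with $X_0=0$ has density $1+\sigma g(X_1)$ with respect to Wiener measure. It follows that $\E[\sigma\sgn X_1]=\E|g(N)|$. It\^o's formula for $\ln(1+\sigma u(t,X_t))$ gives
\[
\E\int_0^1b^\sigma(t,X_t)^2\,dt=2\,\E\ln\big(1+\sigma g(X_1)\big)=2\,\E J(g(N))\le2J(\alpha),
\]
where the second equality uses that $g$ is odd.

Now define $b_j^\sigma(W_{<j})=T^{-1/2}\,b^\sigma\big(j/T,\,T^{-1/2}\sum_{i<j}W_i\big)$. The partial sums $T^{-1/2}\sum_{i<j}W_i$ form the Euler scheme for $X$ with step $1/T$. For a bounded Lipschitz drift this scheme converges to $X$ in mean square, uniformly in time~\cite{KP92}. As $X_1$ has no atom at $0$, both inequalities hold for large $T$. The symmetry of $b^\sigma$ shows that $e_j$ does not depend on $\sigma$.
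\end{proof}

For $c>0$ put
\[
\alpha(c)=\max\{a\in[0,1]:J(a)\le c/2\}.
\]

\begin{prop}\label{prop:circ-shannon}
If $k\to\infty$ and $kP\to c\in(0,\infty)$, then $\liminf\Ac(k,P)\ge\alpha(c)$.
\end{prop}
\begin{proof}
Fix $0<\alpha<\alpha(c)$ and $\eps>0$ with $2J(\alpha)+2\eps<c$. Take the code of Lemma~\ref{lem:code}, and let $C$ bound all $|b_j^\pm|$. Put $\delta=\eps/T$ and $r=\lceil\sqrt k\,\rceil$.

\emph{The circuit.} For each round $j$ we use a group of $M_j=\lceil(e_j+\delta)/P\rceil$ senders. The clock selects one sender uniformly from each group. A sender of group $j$ reads $R$, the wires of all senders in earlier groups, and the $r$ wires given by Lemma~\ref{lem:demand} for the event that it is selected. If it is selected, it evaluates $b_j^{\hat f}$ on the selected wires of the earlier groups and emits the result. Otherwise it emits $0$. The decoder reads $R$ and all senders, and outputs the sign of the sum of the selected wires.

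\emph{Fan-in.} The number of senders is at most $(2J(\alpha)+2\eps)/P+T$. Since $1/P\sim k/c$, this is at most $k-r-1$ for large $k$. So every node has at most $k$ predecessors.

\emph{Comparison with the code.} Condition on $R$. The noises of the selected senders are independent standard normal variables. Since $rPM_j\ge r\delta$, all $T$ selected senders have $\hat f=f(x)$ except with probability at most $\zeta=T\eta(r\delta)$, and $\zeta\to0$. When they do, the selected wires equal the variables $W_j$ of Lemma~\ref{lem:code}, for $\sigma=f(x)$ and the same noises.

\emph{Power and advantage.} By this comparison, a sender of group $j$ has power at most $(e_j+C^2\zeta)/M_j$, which is at most $P$ once $C^2\zeta\le\delta$. The advantage is at least $\alpha-\eps-2\zeta$.

None of these estimates depends on $f$. Let $k\to\infty$, then $\eps\to0$ and $\alpha\to\alpha(c)$.
\end{proof}

\subsection{Reliability of circuits}

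\begin{thm}\label{thm:circ}
\begin{enumerate}
\item[(a)] If $k\to\infty$ and $kP\to c\in(0,\infty)$, then $\Ac(k,P)\to\alpha(c)$. In particular, the optimal error probability tends to $0$ iff $c\ge2\ln2$.
\item[(b)] For all $k\ge3$ and $P>0$,
\[
\Ac(k,P)\asymp\min\{1,\sqrt{kP},k^{3/2}P\},\qquad\Ac^1(k,P)\asymp\min\{1,\sqrt P,\sqrt k\,P\}.
\]
\end{enumerate}
\end{thm}
\begin{proof}
Part (a) combines Propositions~\ref{prop:circ-up}(a) and~\ref{prop:circ-shannon}. Part (b) combines Propositions~\ref{prop:circ-up} and~\ref{prop:circ-low}.
\end{proof}

The value $2\ln2$ is Shannon's minimum energy per bit at unit noise variance. The upper bound in part~(a) would hold even if the predecessors of the decoder were handed $f(x)$ for free. In this sense, computing with noisy gates is asymptotically no harder than communicating the result.

\section{Application}\label{sec:appl}

We now compare the two classes of networks.

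\begin{cor}\label{cor:sep}
\begin{enumerate}
\item[(a)] If $k\to\infty$ and $kP\to c\in(0,\infty)$, then $\lim\Ac(k,P)>\lim\Af(k,P)$.
\item[(b)] For fixed $k\ge3$ and $P\to0$, both ratios $\Ac/\Af$ and $\Ac^1/\Af^1$ have order $\ln(1/P)$.
\end{enumerate}
\end{cor}
\begin{proof}
For $Y=\sqrt c\,\sigma+N$ we have $J(G(c))\le I(\sigma;Y)\le c/2$, so $G(c)\le\alpha(c)$. Since $\gamma(c)<c$, we get $G(\gamma(c))<\alpha(c)$, which proves (a). Part (b) follows by dividing the estimates of Theorems~\ref{thm:circ}(b) and~\ref{thm:form}(b).
\end{proof}

We can also locate the earlier bound. In our notation, \cite[Proposition~19]{PW16} bounds $\Ac^1$ by the largest $t$ with $t\le F(\min\{kt,1\})$, where $F(t)=t\,G(P/t)$. This quantity has order $\min\{1,\sqrt P,kP\}$. For fixed $k\ge3$ it therefore has the right order in $P$ for circuits. It exceeds the truth by a factor of order $\sqrt k$ when $P\le1/k^2$. For formulas it is too large by a factor of order $\ln(1/P)$ as $P\to0$.

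\begin{exa}
Suppose that the fan-in is large and that we want to compute an arbitrary function with error probability $5\%$, that is, with advantage $0.9$. For circuits, Theorem~\ref{thm:circ} asks for $kP\approx2J(0.9)\approx0.99$. At this power, formulas have vanishing advantage by Theorem~\ref{thm:form}. They need $G(\gamma(c))\ge0.9$, and hence $c>\gamma(c)>2.7$.

If the error is to be at most $\delta$, formulas need $Q(\sqrt c)\le\delta$, so that $c\ge(2-o(1))\ln(1/\delta)$ as $\delta\to0$. For circuits, $c=2\ln2$ suffices for every $\delta>0$.
\end{exa}

\section{Conclusions}

We determined the optimal reliability of power-constrained Gaussian gates for large fan-in. Formulas follow the fixed point $\gamma=c\psi(\gamma)$ and have a threshold at $kP=1$ (Theorem~\ref{thm:form}). Circuits meet the capacity bound (Theorem~\ref{thm:circ}). At fixed fan-in $k\ge3$ and low power the two classes differ by a logarithmic factor (Corollary~\ref{cor:sep}).

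Some cases remain open. Lemma~\ref{lem:demand} needs three inputs per gate. For $k=2$ our results only place $\Ac$ between the orders $P/\ln(1/P)$ and $P$. For fixed $k\ge3$ we do not know the constant in front of $P$.

We made no attempt to keep the networks small, and the amplitudes in our constructions grow with the function to be computed. It would be interesting to know which part of the gap survives a bound on the amplitude or on the fan-out. In von Neumann's Boolean model an idle gate saves nothing, so our constructions do not apply, and the comparison between circuits and formulas there requires other ideas.

\end{document}
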